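# Integrable Hamiltonian hierarchies with the operator $D_x$ start at order three or five

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Write $u_i=\partial_x^iu$. Let $D$ be the total derivative, $\delta$ the variational derivative, and $X_h=D\delta h$. We study equations
$$u_t=F=X_H \tag{1}$$
of arbitrary order $n\ge3$; the order is necessarily odd. Put $a=(F_{u_n})^{-1/n}$.

Everything is local and complex analytic. Functions are meromorphic in finitely many of $x,u,u_1,\dots$ on a common connected domain, which we may shrink. They form a field $\mathcal A$.

Let $D_G=\sum D^i(G)\,\partial/\partial u_i$ and $\{f,g\}=D_{X_f}g$. Write $f\sim g$ if $\delta(f-g)=0$.

- A *symmetry* is a function $G$ with $[F,G]:=D_FG-D_GF=0$.
- Equation (1) is *integrable* if its symmetries form an infinite-dimensional space.
- It is *linear* if $F$ is affine in $u,u_1,\dots$.
- A point transformation is *canonical* if it preserves $dx\wedge du$.

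### Previous results

Meshkov and Sokolov classified the integrable equations (1) of order 3 in [1] and gave a list for order 5 in [2]. Besides symmetries of third order equations, that list contains two Hamiltonians quadratic in $u_2$, and
$$H_{\rm I}=\sqrt[3]{u_2+(5u^2+9k)u_1+2u(u^2+k)(u^2+9k)},\qquad H_{\rm II}=\sqrt[3]{u_2}+h(x,u),$$
where $h_u$ is a polynomial of degree at most 2. For $H_{\rm I}$ and $H_{\rm II}$ they found a symmetry of order 7 but did not prove integrability. They also stated the conjecture that no new hierarchies appear in higher orders.

Sanders and Wang [3] proved this conjecture under homogeneity and polynomiality assumptions. For general equations, partial restrictions are known [4, 5], and the statement is still cited as a conjecture in [6].

### New results

Our main theorem proves the conjecture for (1) in every order. It assumes no polynomiality or homogeneity, and allows explicit dependence on $x$. Let
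$$M_3=\{3,5,7,9,\dots\},\qquad M_5=\{m\ge5:\gcd(m,6)=1\}.$$

**Theorem 1.** *Suppose that (1) is integrable and is not made linear by a canonical point transformation. Then for $M=M_3$ or $M=M_5$ there are densities $h_m$, $m\in M$, such that $X_{h_m}$ has order $m$ and*
$$\{h_m,h_l\}\sim\{H,h_m\}\sim0,\qquad H\sim\sum_{m\le n}c_mh_m+h(x,u),\quad c_m\in\mathbb C .$$
*In particular, (1) is a symmetry of an integrable Hamiltonian equation of order 3 or 5.*

*Moreover, $a$ has order at most 2. If its order is 2, then $M=M_5$ and one can take $h_5=\sqrt[3]{u_2+Q(x,u,u_1)}$.*

For this last class, the list in [2] turns out to be incomplete.

**Theorem 2.** *If $r''=-\frac3{10}r^2$, then $H=\sqrt[3]{u_2+r(x)u}$ is integrable and has no symmetry of order 2, 3 or 4. If $r\neq0$, for example $r=-20/x^2$ or $r=-20\wp(x;0,g_3)$, it is not equivalent to any Hamiltonian in Theorem 2 of [2].*

We replace that part of the list by a necessary and sufficient criterion.

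**Theorem 3.** *$H=\sqrt[3]{u_2+Q(x,u,u_1)}$ is integrable if and only if (1) has a symmetry of order 7.*

Together with the symmetry computed in [2, Remark 5], this proves that $H_{\rm I}$ is integrable. We also prove that $H_{\rm II}$ is integrable.

The proofs do not rely on the classifications in [1, 2]. We do not list all admissible $Q$ explicitly, and we do not treat non-Hamiltonian equations. References to [2] are to its arXiv text; I have not compared it with the journal version.

### Method

We combine canonical densities [7] with the symbolic method of Gel'fand and Dikii, as developed in [3, 9]. We apply that method to leading symbols at a generic jet. The second and third variations of $F$ then determine the orders of the flows generated by the canonical densities.

## 2. The formal recursion operator

Put $G_*=\sum G_{u_i}D^i$. For a pseudodifferential operator $S$, put $\mathcal L_GS=D_G(S)-[G_*,S]$. We use the standard identities [7, 8]
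$$[F,G]_*=\mathcal L_FG_*-D_G(F_*),\qquad[\mathcal L_F,\mathcal L_G]=\mathcal L_{[F,G]},$$
$$[X_f,X_g]=X_{\{f,g\}},\qquad\{f,g\}\sim-\{g,f\}.$$
The residue $\operatorname{res}S$ is the coefficient of $D^{-1}$. By Adler's lemma, the residue of a commutator is the total derivative of a differential polynomial in the coefficients.

The operator $(\delta H)_*$ is self-adjoint. Hence the anti-involution $\tau S=DS^\dagger D^{-1}$ satisfies $\tau F_*=-F_*$ and commutes with $\mathcal L_F$.

If $S=sD^k+\cdots$, then
$$\mathcal L_FS=-n\,a^{-n-k}D(a^ks)\,D^{n+k-1}+\cdots. \tag{2}$$
For a symmetry $G$, the operator $\mathcal L_FG_*=D_G(F_*)$ has order at most $n$. So if $G$ has order $m\geq2$, then $G_{u_m}=\mathrm{const}\cdot a^{-m}$.

**Lemma 1.** *Symmetries of bounded order form a finite-dimensional space.*

*Proof.* By the last remark it suffices to treat $G$ of order at most 1. The operator $G_*+\tau G_*=2\,\delta G+O(D^{-1})$ is killed by $\mathcal L_F$. By (2), $\delta G$ is a constant $\mu$. Thus locally $G=\mu u+D\beta(x,u)$.

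The equation $F_*G=G_*F$ expresses $(\partial_x+u_1\partial_u)^{n+1}\beta$ linearly through $\mu$ and lower derivatives of $\beta$. Evaluate it at $n+2$ generic jets with distinct $u_1$. This expresses every derivative of $\beta$ of order $n+1$ in the same way. So $G$ is determined by $\mu$ and the $n$-jet of $\beta$ at a generic point. ∎

Until the end of Section 6, equation (1) is integrable, so it has symmetries of arbitrarily high order $m$. By the Ibragimov–Shabat theorem [7, 8], there is an operator
$$R=\sum_{i\ge0}b_iD^{1-i},\qquad b_0=a^{-1},\qquad\mathcal L_FR=0 .$$
It is built from the roots $G_*^{1/m}$, so $b_i\in\mathcal A$.

Subtracting powers of $R$ and using (2) gives two facts:

- The kernel of $\mathcal L_F$ is $\mathbb C((R^{-1}))$.
- For each symmetry $G$ we have $G_*=g_G(R)+T_G$, where $g_G$ is a polynomial over $\mathbb C$ and $\operatorname{ord}T_G\le1$.

In particular, $\mathcal L_GR=f_G(R)$ for a series $f_G$ with constant coefficients.

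The *canonical densities* $\rho_j=\operatorname{res}R^j$ are conserved, that is, $D_F\rho_j\sim0$. We have $\rho_{-1}=a$ and $\rho_j=0$ for $j<-1$. Adler's lemma gives
$$D_G\rho_j\sim j\operatorname{res}\big(R^{j-1}\mathcal L_GR\big). \tag{3}$$

**Lemma 2.** *If two symmetries $G,Y$ commute, then $(g_Y'f_G-g_G'f_Y)(R)$ has order at most 1. In particular, $\operatorname{ord}f_G(R)\le2-n$ for every symmetry $G$.*

*Proof.* The identity $[G,Y]_*=0$ says that this operator equals $D_YT_G-D_GT_Y+[T_G,T_Y]$. For the second claim take $Y=F$. ∎

**Lemma 3.** *Suppose the $\rho_j$ span an infinite-dimensional space modulo $\sim$. Then $\mathcal L_{X_{\rho_i}}R=0$ for all $i$. Hence $\{\rho_i,\rho_j\}\sim0$.*

*Proof.* Suppose $\mathcal L_{X_{\rho_i}}R=\gamma R^{-s}+\cdots$ with $\gamma\ne0$. By Lemma 2, $s\ge1$. Choose $l\geq\max(i,1)$ such that $\rho_l$ is independent of the earlier densities, and put $k=l+s+1$.

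By (3), $\{\rho_i,\rho_k\}\sim k\gamma\rho_l+{}$(earlier densities). By (3) and Lemma 2, $\{\rho_k,\rho_i\}$ is equivalent to a combination of the $\rho_j$ with $j<i$. This contradicts antisymmetry. ∎

## 3. Leading symbols

In Sections 3–5, $F$ is not linear. Put
$$\nabla_\xi=\sum_i\xi^i\frac{\partial}{\partial u_i},\qquad G^{(k)}=\nabla_{\xi_1}\cdots\nabla_{\xi_k}G\in\mathcal A[\xi_1,\dots,\xi_k].$$
"Degree" means total degree in the $\xi_i$ unless a variable is named. Write
$$\sigma=\sum\xi_i,\qquad\Omega_m=\sigma^m-\sum\xi_i^m,$$
where the number of variables is clear from the context.

We have $\nabla_\xi D=(D+\xi)\nabla_\xi$. So with $I=\{1,\dots,k\}$ and $\sigma_J=\sum_{i\in J}\xi_i$, the Leibniz rule gives
$$(D_FG)^{(k)}=D_F(G^{(k)})+\sum_{\emptyset\ne J\subseteq I}G^{(k-|J|+1)}(\xi_{I\setminus J},\sigma_J+D)\,F^{(|J|)}(\xi_J). \tag{4}$$
Define
$$d=\max\Big\{\deg F^{(2)}-n,\ \tfrac12\big(\deg F^{(3)}-n\big)\Big\}.$$

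Let $G$ be a symmetry of order $m\ge2$, normalized by $G_{u_m}=a^{-m}$. For $k=2,3$, let $G_k$ be the homogeneous part of $a^mG^{(k)}$ of degree $m+(k-1)d$. This includes the case $G=F$.

For a function $f$ of two variables and $\{i,j,l\}=\{1,2,3\}$, put
$$f^{\rm in}=f(\xi_i,\xi_j),\qquad f^{\rm out}=f(\xi_i+\xi_j,\xi_l).$$
Sums of such terms run over the three pairs $\{i,j\}$. For each pair, $\Omega_m=\Omega_m^{\rm in}+\Omega_m^{\rm out}$.

**Lemma 4.** *There are homogeneous rational functions $K(\xi_1,\xi_2)$ and $L(\xi_1,\xi_2,\xi_3)$, of degrees $d$ and $2d$ and not both zero, such that for every such $G$*
$$\Omega_mK=G_2,\qquad\Omega_mL=G_3+\sum K^{\rm out}G_2^{\rm in}. \tag{5}$$

*Proof.* Apply (4) to $D_FG=D_GF$, first with $k=2$ and then with $k=3$. The terms containing $G^{(k)}$ have leading part $-a^{-n}\Omega_n$ times the leading part of $G^{(k)}$. All other terms have degree at most $m+n+(k-1)d$. Hence $\deg G^{(k)}\le m+(k-1)d$.

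The parts of degree $m+n+(k-1)d$ give $\Omega_nG_2=\Omega_mF_2$ and
$$\Omega_nG_3-\Omega_mF_3=\sum\big(G_2^{\rm out}F_2^{\rm in}-F_2^{\rm out}G_2^{\rm in}\big). \tag{6}$$
Define $K$ and $L$ by (5) for $G=F$. Then $G_2=\Omega_mK$, and each summand in (6) equals
$$K^{\rm out}\big(\Omega_mF_2^{\rm in}-\Omega_nG_2^{\rm in}\big). \tag{7}$$
Substituting this into (6) gives (5). ∎

Call a function of $\xi_1,\dots,\xi_k$ *fully symmetric* if it is invariant under all permutations of $\xi_1,\dots,\xi_k,\xi_{k+1}$, where $\xi_{k+1}=-\sigma$. Since $n$ is odd, $\Omega_n$ is fully symmetric.

For $E=\delta H$, self-adjointness says $E^{(1)}(\xi)=\sum(-\xi-D)^iE_{u_i}$. Applying further operators $\nabla$ shows that the leading part of $E^{(k)}$ is fully symmetric. Since $F^{(k)}=(\sigma+D)E^{(k)}$, each $F_k/\sigma$ is a fully symmetric polynomial.

In two variables, the fully symmetric polynomials are generated by
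$$p=\xi_1\xi_2(\xi_1+\xi_2),\qquad q=\xi_1^2+\xi_1\xi_2+\xi_2^2 .$$

The next lemma is a weak form of results of Beukers [10] used in [3].

**Lemma 5.** *Suppose an irreducible polynomial divides $\Omega_m$ for infinitely many $m$. In two variables it divides $pq$. In three variables it is proportional to some $\xi_i+\xi_j$.*

*Proof.* We may work over $\mathbb C$. Suppose $(1+z)^m=1+z^m$ for infinitely many $m$, with $z\neq0,-1$. By the Skolem–Mahler–Lech theorem this holds on an arithmetic progression, of difference $N$ say. Vandermonde's determinant then forces $(1+z)^N=z^N=1$. So $|z|=|1+z|=1$, and $z^2+z+1=0$.

In three variables, let $C$ be the corresponding projective curve. At each point of $C$, the maximum of $|\xi_1|,\dots,|\xi_4|$ is attained at least twice. So $|\xi_i|=|\xi_j|$ on an open part of $C$ for some $i\ne j$. The ratio $\xi_i/\xi_j$ is then constant, and $C$ is a line.

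For $m\geq3$, the $m$-th powers of at most four pairwise non-proportional binary linear forms are independent. So on $C$ the four forms $\xi_i$ split into two proportional pairs with different directions. Since $\sum_1^4\xi_i=0$, each pair sums to zero. ∎

**Lemma 6.**

(a) *The poles of $K$ are simple and lie on $\xi_1\xi_2q=0$. If $K$ has a pole on $q=0$, then every symmetry of order at least 2 has order in $M_5$.*

(b) *The poles of $L$ are simple. They lie on the planes $\xi_i=0$ and $\xi_i+\xi_j=0$ and, if $K$ has a pole on $q=0$, on $q^{\rm out}=0$.*

*Proof.* (a) Lemmas 4 and 5 locate the poles on $pq=0$. The factors of $p$ are simple in $\Omega_n$, and $\sigma$ divides $F_2$. It remains to consider $q$.

Let $\omega=e^{2\pi i/3}$ and $\psi_m(s)=\Omega_m(1+s,\omega-s)$. Then $\psi_m(0)=0$ exactly when $\gcd(m,6)=1$. The zero is multiple exactly when $m\equiv1\pmod 6$, and in that case
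$$\psi_m(s)=-\binom m2s^2\Big(1+\omega^2+\frac{m-2}3(1-\omega)s+\cdots\Big). \tag{8}$$

Suppose $K$ has a double pole on $q=0$. By symmetry it is double on both lines of $q=0$. Take a symmetry $G$ of order $m>n$. Then $m\equiv n\equiv1\pmod6$, and $F_2$ does not vanish at nonzero points of $q=0$.

Restrict (6) to the line $(\xi_1,\xi_2,\xi_3)=(1+s,-1,\omega-s)$. There $\Omega_m=\psi_m$ and $\Omega_n=\psi_n$, so the left side is $O(s^2)$. By (7), two of the summands are also $O(s^2)$:

- For the pair $\{2,3\}$, $K^{\rm out}$ is regular at $s=0$.
- For the pair $\{1,2\}$, $K^{\rm out}=O(s^{-1})$, while $F_2^{\rm in}$ and $G_2^{\rm in}$ are $O(s)$.

So the third summand satisfies
$$G_2(1+\omega,-1)F_2(1+s,\omega-s)-F_2(1+\omega,-1)G_2(1+s,\omega-s)=O(s^2).$$
Both $(1+\omega,-1)$ and $(1,\omega)$ lie on $q=0$, so we may divide by the two values of $F_2$. This gives $\psi_m/\psi_n=\mathrm{const}+O(s^2)$, which contradicts (8).

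(b) Lemma 5 and (5) locate the poles. Now take $G=F$ in (5). The right side is regular along $\xi_i+\xi_j=0$, because $\xi_i+\xi_j$ divides $F_2^{\rm in}$. This factor is simple in $\Omega_n$.

Along each remaining plane, the right side has at most a simple pole. There $\Omega_n$ restricts to $\Omega_n^{\rm in}\not\equiv0$. ∎

## 4. The orders of the canonical flows

By Lemma 6 we may define a rational function of degree $2d$ and expand it at $\xi=\infty$:
$$\phi(\eta,\xi)=\frac{(\xi_1+\xi_2)L}{\sigma}\bigg|_{(\eta,-\eta,\xi)}=\sum_j\ell_j\,\eta^{j+1+2d}\,\xi^{-j-1}.$$

**Proposition 7.** *For every $j$,*
$$\nabla_\eta\,\delta\rho_j=j\,a^{-j}\ell_j\,\eta^{j+1+2d}+\text{terms of lower degree}. \tag{9}$$
*So if $j\ell_j\neq0$, the symmetry $X_{\rho_j}$ has order exactly $j+2+2d$.*

*Proof. Step 1: degree bounds.* For $i\ge0$, let $\mathcal A_i$ consist of the functions $f$ with $\deg f^{(k)}\le i+kd$ for $k=1,2$. Then:

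- $\mathcal A_i\mathcal A_l\subset\mathcal A_{i+l}$;
- $f\in\mathcal A_i$ if and only if $Df\in\mathcal A_{i+1}$;
- $F_{u_{n-i}}\in\mathcal A_i$, so by the chain rule all powers of $a$ lie in $\mathcal A_0$;
- $D_F\mathcal A_i\subset\mathcal A_{i+n}$, by (4).

The coefficient of $D^{n-i}$ in $\mathcal L_FR=0$ expresses $D(a^{1-i}b_i)$ through $F$ and $b_0,\dots,b_{i-1}$. By induction this expression lies in $\mathcal A_{i+1}$, so $b_i\in\mathcal A_i$. Hence, for every integer $j$, the coefficient of $D^{j-i}$ in $S=R^j$ lies in $\mathcal A_i$.

*Step 2: leading parts.* Let $S(\xi)$ be the symbol of $S$. For $k=2,3$, the series $a^j\nabla_{\xi_1}\cdots\nabla_{\xi_{k-1}}S(\xi_k)$ has degree at most $j+(k-1)d$. Let $S_k$ be its part of that degree, and put $\Delta=\sigma^j-\xi_k^j$. Rational functions are expanded at $\xi_k=\infty$.

The symbol of a product $ST$ is $S(\xi+D)T(\xi)$. Apply $\nabla$ once and twice to $D_FS+SF_*=F_*S$ and take leading parts. This gives
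$$\Omega_nS_2=\Delta F_2,\qquad\Omega_nS_3-\Delta F_3=\sum\big(S_2^{\rm out}F_2^{\rm in}-F_2^{\rm out}S_2^{\rm in}\big).$$
Here the argument containing $\xi_3$ goes in the last slot of $S_2$, and $S_2^{\rm in}$ means $0$ for the pair $\{1,2\}$. With the same convention, $\Delta=\Delta^{\rm in}+\Delta^{\rm out}$. So the computation in Lemma 4 applies and gives
$$S_2=\Delta K,\qquad S_3=\Delta L-\sum K^{\rm out}S_2^{\rm in}. \tag{10}$$

*Step 3: the residue.* We have $\nabla_\eta\delta\rho=\sum(-\eta-D)^i\nabla_\eta\rho_{u_i}$. So $\nabla_\eta\delta\rho_j$ has degree at most $j+1+2d$. Its part of that degree is the coefficient of $\xi^{-1}$ in $a^{-j}S_3(\eta,-\eta,\xi)$. By (10),
$$S_3(\eta,-\eta,\xi)=j\xi^j\phi-N(\xi)+N(\xi-\eta),$$
where $N(\xi)=K(-\eta,\xi+\eta)K(\eta,\xi)\big((\xi+\eta)^j-\xi^j\big)$. A translation does not change the residue at infinity, so the last two terms cancel in that coefficient. ∎

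**Remark.** For $j\geq1$, formula (9) remains true if we only know that $\operatorname{ord}\mathcal L_FR\le-j$. Indeed, truncate $R$ after $b_{j+n-1}$. Step 1 applies to the truncation, and (10) holds modulo $O(\xi_k^{1-n})$, which does not affect the residue.

## 5. Determination of $K$ and $\phi$

**Proposition 8.** *One of the following cases holds. Here $t=\eta^2/\xi^2$, $A,c\in\mathcal A$ and $c\ne0$.*

| $d$ | $K$ | $\phi$ |
|---|---|---|
| $2$ | $c\sigma p/q$ | $2c^2\eta^4(1+t)/(1-t^3)$ |
| $1$ | $c\sigma$ | $A\eta^2/(1-t)$ |
| $0$ | $c\sigma q/p$ | $A+(2A+c^2)\,t/(1-t)$ |
| $-1$ | $c\sigma/q$ | $-2c^2\xi^{-2}(1+t^2)/(1-t^3)$ |
| $-1$ | $0$ | $c\,\xi^{-2}/(1-t)$ |
| $-2$ | $c\sigma/p$ | $c^2\xi^{-4}/(1-t)$ |

*If $d<0$, then $a=a(x)$. If $d\ge0$, then $a$ has order exactly $d$, and*
$$c=-a_{u_d}/a,\qquad\ell_{-1}=(-1)^{d+1}a_{u_du_d}/a. \tag{11}$$

*Proof.* **The case $K=0$.** By (5) and Lemma 5,
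$$L=\frac{\sigma P}{(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)}$$
with $P\neq0$ a fully symmetric polynomial. Suppose $P$ is not constant. Its degree in $\xi_3$ is then positive, and it is even by the symmetry $\xi_3\leftrightarrow\xi_4$.

By (10), $R_3=(\xi_1+\xi_2)L$ therefore has degree at least 1 in $\xi_3$. Since $R=a^{-1}D+\cdots$, it follows that $(a^{-1})^{(2)}$ has degree $2d$. But $R_2=0$ says that $a$ involves only $u_i$ with $i<d$, a contradiction. So $P$ is constant, which gives the fifth row.

**The form of $K\ne0$.** By Lemma 6 and full symmetry, $K$ is a combination of terms $\sigma p^\alpha q^\beta$ with $\alpha,\beta\ge-1$ and $1+3\alpha+2\beta=d$. These terms have distinct degrees $1+2(\alpha+\beta)$ in $\xi_2$.

Since $R_2=\xi_1K$ has degree at most 1 in $\xi_2$, we get $\alpha+\beta\le0$. Six pairs $(\alpha,\beta)$ remain, and their values of $d$ are distinct. So $K=c\sigma p^\alpha q^\beta$. Five of the pairs appear in the table. The sixth is $\alpha=\beta=-1$, with $d=-4$.

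The claims about $a$ follow from $a\in\mathcal A_0$, from $R_2=\xi_1K$, and from (9) with $j=-1$.

We now establish four properties of $\phi$.

**(i) Symmetry.** Put $W=L-\frac12\sum K^{\rm out}K^{\rm in}$. By (5),
$$\Omega_nW=F_3+\tfrac12\sum K^{\rm out}K^{\rm in}\big(\Omega_n^{\rm in}-\Omega_n^{\rm out}\big).$$
With $\kappa=cp^\alpha q^\beta$, the summand for the pair $\{1,2\}$ is
$$\sigma\,(\xi_1+\xi_2)\,\kappa(\xi_1,\xi_2)\,\kappa(\xi_3,\xi_4)\,\big(\Omega_n(\xi_1,\xi_2)-\Omega_n(\xi_3,\xi_4)\big).$$
After division by $\sigma$, this depends only on the partition $\{12\,|\,34\}$. Hence $W/\sigma$ is fully symmetric. So the value of $(\xi_1+\xi_2)W/\sigma$ at $(\eta,-\eta,\xi)$ is even in each variable and antisymmetric under $\xi\leftrightarrow\eta$.

The function $\phi$ equals this value plus the limit of $\frac12(\xi_1+\xi_2)^2\kappa(\xi_1,\xi_2)\kappa(\xi_3,\xi_4)$. Thus $\phi$ is even in each variable, and
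$$\phi(\eta,\xi)+\phi(\xi,\eta)=\begin{cases}-c^2(\xi\eta)^d,&\alpha=-1,\\0,&\alpha\ge0.\end{cases} \tag{12}$$

**(ii) The axes.** Only odd $j$ occur in the expansion of $\phi$. By (9), $\ell_j=0$ if $j<-1$ or $j+1+2d<0$. So $\phi=O(\eta^{\max(0,2d)})$ at $\eta=0$. Equation (12) then controls $\phi$ at $\xi=0$.

**(iii) Other poles.** By Lemma 6(b), the other poles are simple. They lie on $\xi^2=\eta^2$ if $\beta\geq0$, and on $\xi^6=\eta^6$ if $\beta=-1$.

**(iv) A residue when $\beta=-1$.** Fix $(\eta,\xi)\neq0$ with $q(\eta,\xi)=0$. By Lemma 6(b), the function $(\xi_1+\xi_2)\,q(\xi_1+\xi_3,\xi_2)\,L$ is regular at $(\eta,-\eta,\xi)$. Its value there is $\xi\cdot(q\phi)(\eta,\xi)$.

We compute the same value along the line $(\eta+s,-\eta,\xi-s)$. On this line $q(\xi_1+\xi_3,\xi_2)=0$ and $\Omega_n=\Omega_n(\xi_1,\xi_3)$. So by (5) the function equals
$$s\cdot(qK)(\xi+\eta,-\eta)\cdot K(\eta+s,\xi-s).$$
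Since $q(\eta+s,\xi-s)=s(\eta-\xi)+s^2$, letting $s\to0$ gives
$$q\phi=(-1)^\alpha c^2p^{2\alpha}\,\frac{\xi+\eta}{\eta-\xi}.$$
On $q=0$ we have $(\xi+\eta)^2=\xi\eta$ and $\xi^2-\xi\eta+\eta^2=-2\xi\eta$. Therefore
$$(\xi^6-\eta^6)\phi=2(-1)^\alpha c^2(\xi\eta)^{d+3}\qquad\text{on }q=0. \tag{13}$$

**Conclusion.** Properties (i)–(iii) leave the following forms, with $A,B\in\mathcal A$.

- For $d=2$: $\phi=A\xi^4\eta^4(\xi^2+\eta^2)/(\xi^6-\eta^6)$. Here (13) gives $A=2c^2$.
- For $d=1$: $\phi=A\xi^2\eta^2/(\xi^2-\eta^2)$.
- For $d=0$: $\phi=(A\xi^2+B\eta^2)/(\xi^2-\eta^2)$. Here (12) gives $B=A+c^2$.
- For $d=-1$: $\phi=\big(A(\xi^4+\eta^4)+B\xi^2\eta^2\big)/(\xi^6-\eta^6)$. Here (13) gives $B-A=2c^2$. If $B=\ell_3$ were nonzero, $X_{\rho_3}$ would have order 3, contrary to Lemma 6(a). So $B=0$.
- For $d=-2$: $\phi=A\xi^{-2}/(\xi^2-\eta^2)$. Here (12) gives $A=c^2$.
- For $d=-4$: $\phi=\xi^{-4}(A\xi^2+B\eta^2)/(\xi^6-\eta^6)$. Here (12) gives $A=0$ and $B=c^2$. Then (13) reads $c^2=-2c^2$, so this case does not occur. ∎

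As a check, KdV with $F=u_3+6uu_1$ has $d=-2$, $c=2$ and $\rho_3\sim6u^2$. Both sides of (9) equal 12.

## 6. Proof of Theorem 1

Canonical point transformations preserve the form (1), the bracket, orders $\ge2$ of symmetries, and the form $a\,dx$ (see [2, §2.1] and [7]). We may therefore apply them freely.

### The regular cases

By (11), there are two degenerate cases in the table:

- **(E1)** $d=1$ and $a_{u_1u_1}=0$;
- **(E0)** $d=0$ and $a_u^2=2aa_{uu}$.

Assume that neither holds. Let $M=M_5$ if $K$ has a pole on $q=0$, and $M=M_3$ otherwise. The table shows that $\eta^{m-1}$ occurs in $\phi$ for every $m\in M$. By Proposition 7, the density $h_m=\rho_{m-2-2d}$ generates a flow of order $m$. These densities are conserved, and they are in involution by Lemma 3.

Every Hamiltonian symmetry of order $m\geq2$ has $m\in M$, by Lemma 6(a) and parity. Its leading coefficient is $\mathrm{const}\cdot a^{-m}$. So we can subtract multiples of the $h_m$ from $H$ until the flow has order at most 1. The remainder is equivalent to a function $h(x,u)$.

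If $d=2$, then $h_5=a$. By (9), the leading coefficient of $X_a$ is $-2c^2a$, and this must equal $\mathrm{const}\cdot a^{-5}$. By (11), $a^2a_{u_2}$ is a nonzero constant. So $a^3=\mathrm{const}\cdot\big(u_2+Q(x,u,u_1)\big)$.

### Case (E1)

Here $a\,dx=a_0(x,u)\,dx+a_1(x,u)\,du$ is a 1-form in the plane. Write it locally as $\tilde a\,dy$, and complete $y$ to canonical coordinates. In these coordinates $\tilde a$ involves no derivatives, so $d\le0$. We are then in a regular case or in (E0).

### Case (E0)

Here $a=\mu(x)^2(u+\nu(x))^2$ with $\mu\neq0$. The canonical change $\tilde x=\int\mu^{-2}dx$, $\tilde u=\mu^2(u+\nu)$ gives $a=u^2$. We reduce to $a=1$ by a reciprocal transformation.

*Removing $x$.* Let $\mathcal A^0$ be the field of $x$-independent functions. By (3) and Lemma 2, every symmetry conserves $\rho_{-1}=u^2$. Since $D_{u_1}=D-\partial_x$, every conserved density $h$ satisfies
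$$0\sim\{h,u^2\}\sim2\,\partial_xh .$$
So we may assume $H\in\mathcal A^0$. Then $u_1$ is a symmetry, and $\mathcal L_{u_1}=-\partial_x$.

If $f_{u_1}$ were nonzero, of order $-s\le-1$, then by (3) $\partial_x\rho_s$ would be equivalent to a nonzero multiple of $u^2$. Hence $\partial_xR=0$. It follows that for each symmetry $G$, the symmetry $\partial_xG$ has order at most 1. By Lemma 1, the symmetries lying in $\mathcal A^0$ have finite codimension.

For such a symmetry, $D_G(u^2)=\operatorname{res}[G_*,R^{-1}]=D\theta_G$ with $\theta_G\in\mathcal A^0$.

*Transforming flows.* Put $v=1/u$, $D_y=u^{-2}D$ and $v_i=D_y^iv$. This identifies $\mathcal A^0$ with the $y$-independent functions of $v,v_1,\dots$. The derivation $D_G-\theta_GD_y$ commutes with $D_y$, so it is the evolutionary derivation of
$$\tilde G=-v^2G-\theta_Gv_1 .$$
Orders $m\ge2$ are preserved, with $\tilde G_{v_m}=u^{2m}G_{u_m}$. Thus $\tilde a=1$.

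The commutator of the derivations of $\tilde F$ and $\tilde G$ is a multiple of $D_y$ that commutes with $D_y$. So the multiplier is a constant, which depends linearly on $G$. Hence $\tilde F$ has $y$-independent symmetries of arbitrarily high order.

*Transforming Hamiltonians.* For $h\in\mathcal A^0$, put $\tilde h=v^2h$, $E_h=\delta h$ and $\tilde E_h=\delta\tilde h/\delta v$. Consider the Lagrangian $\Lambda=z\,h(u,u_y/z,\dots)$ in two functions $u(y)$ and $z=x_y$. Then $\delta\Lambda/\delta u=zE_h$.

By reparametrization invariance, $e_h=\delta\Lambda/\delta z$ satisfies $De_h=u_1E_h$. Substituting $z=v^2$ and $u=1/v$ gives
$$\tilde E_h=2ve_h-E_h .$$
Direct differentiation now shows two things. First, $G=X_h$ with $\theta_G=2(uE_h-e_h)$ transforms to $\tilde G=D_y\tilde E_h$. Second,
$$\tilde E_fD\tilde E_g-E_fDE_g=D\big(2v^2e_fe_g-2ve_fE_g\big). \tag{14}$$
So $\tilde F$ is an integrable equation of the form (1), with Hamiltonian $\tilde H$ and $\tilde a=1$.

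*Returning to $u$.* If $\tilde F$ is linear, it has constant coefficients. We then take $M=M_3$ and $\tilde h_{2k+1}=v_k^2$.

Otherwise $\tilde F$ has $d<0$, so it is regular, and we take its canonical densities $\tilde h_m$. Lemma 2, applied to $v_1$ and $y$-independent symmetries of high order, gives $\partial_y\tilde R=0$. So $\tilde h_m\in\mathcal A^0$.

In both situations, the brackets of $\tilde H$ and the $\tilde h_m$ lie in $D_y\mathcal A^0$. In the second situation this follows from Lemma 3 and Adler's lemma. By (14), $H$ and the densities $h_m=u^2\tilde h_m$ are in involution. Since orders are preserved, the decomposition of $\tilde H$ gives that of $H$. ∎

## 7. Proof of Theorem 2

**Integrability.** Let $a=(u_2+ru)^{1/3}$ and $b=1/a$. In this proof a prime denotes the derivation $bD$. Put $v=b'/b$ and $w=rb^2$. After rescaling time, $F=DE$ with
$$E=\tfrac12(D^2+r)b^2=v'+v^2+\tfrac12w .$$
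We compute
$$3D_Fa=b^2(D^2+r)F=D\big(b^2DF-FD(b^2)+E^2\big)=D\Theta,\qquad\Theta=E''-3vE'+E^2 .$$
Hence the derivation $\mathcal D=b\Theta D-3D_F$ commutes with $bD$. From $x'=b$ and $\mathcal Dx=b\Theta$ we get
$$\mathcal Dv=(\Theta'+v\Theta)',\qquad\mathcal Dw=2w\Theta'+w'\Theta .$$
So the function $V=v'-\frac12v^2+\frac15w$ satisfies
$$\mathcal DV=\Theta'''+2V\Theta'+V'\Theta .$$
Expanding the definitions gives
$$\Theta-V''-4V^2=\tfrac3{10}\Big(w''-5vw'+(6v^2-2v')w+\tfrac3{10}w^2\Big)=\tfrac3{10}\,b^4\Big(r_{xx}+\tfrac3{10}r^2\Big)=0 .$$
Therefore $V$ solves the Kaup–Kupershmidt equation
$$\mathcal DV=V'''''+10VV'''+25V'V''+20V^2V' .$$

This equation has polynomial conserved densities $P$ of arbitrarily high order, quadratic in their highest derivative [11]. If $\mathcal DP=J'$, then $3D_F(aP)=D(\Theta P-J)$, so $aP$ is conserved by (1). Since $V$ has order 4 and is linear in $u_4$, the symmetries $X_{aP}$ have unbounded order.

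The function $a$ has order 2, so $d=2$. Lemma 6(a) then excludes symmetries of orders 2, 3 and 4.

**Inequivalence.** At each fixed time, the equivalences used in [2] are point transformations with constant Jacobian. They preserve $a\,dx$ up to a constant factor. This excludes the two Hamiltonians quadratic in $u_2$, for which $a$ does not involve $u_2$.

For $H_{\rm I}$ and $H_{\rm II}$, an equivalence would carry the ordinary differential equation $u_2+ru=0$ to the corresponding equation $a^3=0$. By Lie's test, $u_2+A(u)u_1+B(u)=0$ is linearizable only if $A_{uu}=0$. This excludes $H_{\rm I}$.

For $H_{\rm II}$, let $\psi_1,\psi_2$ be a basis of solutions of $\psi_{xx}+r\psi=0$. Point symmetries of $u_2=0$ are projective. So every point transformation taking $u_2+ru=0$ to $u_2=0$ has the form $(\lambda_1/\lambda_0,\lambda_2/\lambda_0)$, where the $\lambda_i$ are linear combinations of $\psi_1,\psi_2,u$. Its Jacobian is $\mathrm{const}/\lambda_0^3$. This is constant only if $\lambda_0$ is a nonzero constant, which forces $r=0$. ∎

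The omission in [2] arises in Case A. There, after a non-canonical change of variables, $\rho_{-1}$ is given an extra power of the Jacobian, although $\rho_{-1}dx$ is invariant under all point transformations. Case B of [2] does not use this step.

## 8. Proof of Theorem 3

Necessity follows from Theorem 1. For sufficiency, let $a=(u_2+Q)^{1/3}$ and $F=-\frac92X_a$, so that $F_{u_5}=a^{-5}$. Let $G$ be a symmetry with $G_{u_7}=a^{-7}$. We work with holomorphic functions on a polydisc where $a^{\pm1}$ and $G$ are holomorphic. There $f\sim0$ implies $f=Dz$.

Here $d=2$, and $F_2,F_3$ are the same expressions in $a$ as for $Q=0$. That equation is integrable by Theorem 2. So the functions $K,\phi$ defined from $F$ are given by the first row of the table, with $c=-\frac13a^{-3}$.

It suffices to construct $R$ with $\mathcal L_FR=0$. The proof of Proposition 7 then applies and gives symmetries of all orders in $M_5$.

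Start with $R=\frac12(1-\tau)G_*^{1/7}$. Then $\tau R=-R$ and $\operatorname{ord}\mathcal L_FR\le-1$. For any such $R$, either $\mathcal L_FR=0$ or
$$\mathcal L_FR=\varepsilon a^{-1}R^{-k}+\cdots,\qquad\varepsilon\ne0 .$$
Here $k\ge1$ is odd, because $\tau\mathcal L_FR=-\mathcal L_FR$.

We will show that $\varepsilon\sim0$. Then $\varepsilon=5Dz$, and adding $\frac12(1-\tau)(zR^{-k-4})$ to $R$ increases $k$. Iterating this correction gives the required operator.

The densities $\rho_j$ with $j<k$ are conserved, and $D_F\rho_k\sim k\varepsilon$. Also
$$\mathcal L_F(zR^i)=-5a^{-1}(Dz)R^{i+4}+\cdots,\qquad\mathcal L_FR^i=i\varepsilon a^{-1}R^{i-1-k}+\cdots .$$
Subtracting constant multiples of powers of $R$ therefore gives the following rule.

> **(∗)** Suppose $\operatorname{ord}S\le N$ and $\mathcal L_FS=ya^{-1}R^\nu+\cdots$, with $\nu\ge N-1-k$. Then $S=g(R)+zR^{\nu-4}+\cdots$, where $g$ has constant coefficients. If $\nu>N-1-k$, then $y=-5Dz$. If $\nu=N-1-k$, then $y=-5Dz+N\gamma\varepsilon$, where $\gamma$ is the coefficient of $R^N$ in $g$.

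**Step 1: $\varepsilon$ is conserved.** Applying (∗) to $G_*$ with $\nu=5$ shows that $G_*=g(R)+O(D)$. Hence $\operatorname{ord}\mathcal L_GR\le1$. Next,
$$\mathcal L_F\mathcal L_GR=\mathcal L_G\mathcal L_FR=-7a^{-1}D(\varepsilon/a)R^{6-k}+\cdots .$$
So (∗) gives $\mathcal L_GR=f(R)+\frac75\varepsilon a^{-1}R^{2-k}+\cdots$, where $f$ has constant coefficients and order at most 1. By (3),
$$D_G\rho_{k-2}\sim(k-2)\Big(\tfrac75\varepsilon+\operatorname{res}R^{k-3}f(R)\Big).$$
The left side and the residue are conserved by $F$, and $k\neq2$. Hence $\varepsilon$ is conserved.

**Step 2: $\varepsilon$ is trivial.** Put $Z=X_{\rho_k}$. By Step 1, $Y=[F,Z]=kX_\varepsilon$ is a symmetry, and
$$\mathcal L_FZ_*=Y_*+D_Z(F_*).$$
By the remark after Proposition 7, $Z$ has order at most $k+6$. Moreover $Z_{u_{k+6}}=\gamma a^{-k-6}$ with $\gamma\in\{0,\frac29k\}$.

If $Y$ had order greater than 5, then (∗) would give $a\sim0$, which is false. So $Y$ has order at most 5, and $Y_{u_5}=\mu a^{-5}$ with $\mu\in\mathbb C$. Now (∗) with $N=k+6$ and $\nu=5$ gives
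$$\mu a-5D_Za\sim(k+6)\gamma\varepsilon .$$
By antisymmetry, $D_Za\sim\frac29D_F\rho_k\sim\frac29k\varepsilon$. Therefore
$$\mu a\sim\lambda\varepsilon,\qquad\lambda=(k+6)\gamma+\tfrac{10}9k>0 .$$
Apply $D\delta$ and compare the coefficients of $u_5$. This gives $-\frac29\mu=\frac\lambda k\mu$. Hence $\mu=0$ and $\varepsilon\sim0$. ∎

**Corollary.** *$H_{\rm I}$ and $H_{\rm II}$ are integrable.*

*Proof.* For $H_{\rm I}$, apply Theorem 3 to the seventh order symmetry of [2, Remark 5].

For $H_{\rm II}$, start with the integrable Hamiltonian $a=u_2^{1/3}$. This is equi-affine arc length; compare [12]. The flows $Y=X_h$ with $\deg h_u\le2$ are the equi-affine motions, so they are symmetries of $X_a$. They form the perfect Lie algebra $\mathfrak{sl}_2\ltimes\mathbb C^2$.

Suppose all the series $f_Y$ have order at most $-s$. By Lemma 2 this holds for $s=3$. Then every $f_{[Y,Y']}$ has order at most $-2s-1$. Since the algebra is perfect, iteration gives $f_Y=0$.

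So every $\rho_j$ is conserved by $X_{a+h}$. The flows $X_{\rho_j}$ are then symmetries of $X_{a+h}$ of unbounded order. ∎
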